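\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-distance sets near Blokhuis's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-distance set in $\R^d$ has at most $\binom{d+2}{2}$ points by a theorem of
Blokhuis. We investigate the sets which come close to this bound. For $d\geq 9$ we
show that every two-distance set with at least $\binom{d+2}{2}-1$ points is a tight
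spherical $4$-design, and thereby answer two questions of Yi. We also prove that
a two-distance set which does not lie on a sphere misses the bound by at least
$cd^{1/4}$ points, where $c>0$ is an absolute constant. As a result, Blokhuis's
bound can be lowered by $cd^{1/4}$ in every dimension $d\geq9$ for which $d+3$ is
not an odd square.
\end{abstract}
\subjclass[2020]{Primary 52C10, secondary 05B30}
\maketitle

{\bf Keywords and phrases.} {\it Two-distance set, Seidel matrix, Flat bilinear
form, Tight spherical design}

\section{Introduction}
Let $d\geq1$ be an integer. A finite set $X\subset\R^d$ is called a
\emph{two-distance set} if the distances between its distinct points take exactly
two values. We call $X$ \emph{spherical} if it lies on a sphere, and we denote by
$g(d)$ the largest size of a two-distance set in $\R^d$. The midpoints of the edges
of a regular simplex show that $g(d)\geq\binom{d+1}{2}$ for $d\geq3$. In the other
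direction, Blokhuis \cite{Blo} proved that
\begin{equation}\label{blok}
g(d)\leq\binom{d+2}{2};
\end{equation}
see also Bannai, Bannai and Stanton \cite{BBS}. The values of $g(d)$ for $d\leq 8$
are shown in Table~\ref{tab}, following Lison\v ek \cite{Lis}. His set of $45$
points in $\R^8$ is not spherical, and it attains \eqref{blok}.

\begin{table}[h]
\[\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
g(d)&3&5&6&10&16&27&29&45\\
\binom{d+2}{2}&3&6&10&15&21&28&36&45
\end{array}\]
\caption{The largest size of a two-distance set for $d\leq8$.}\label{tab}
\end{table}

Spherical sets are much better understood. Delsarte, Goethals and Seidel
\cite{DGS} showed that they have at most $\binom{d+2}{2}-1=d(d+3)/2$ points, with
equality precisely for the tight spherical $4$-designs. Building on work of Musin
\cite{Mus}, Glazyrin and Yu \cite{GY} lowered this to $\binom{d+1}{2}$ for all
$d\geq7$ such that $d+3$ is not an odd square. Without the spherical assumption
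far less is known. Ge, Koolen and Munemasa \cite{GKM} found $277$ points in
$\R^{23}$, one more than the simplex gives.

Recently Yi \cite{Yi}, studying the problem of Erd\H os on largest isosceles sets,
left open whether \eqref{blok} is attained for some $d\geq24$
\cite[Problem~11.1]{Yi}. Yi also asked whether, for some $d\geq9$, a non-spherical
two-distance set with $\binom{d+2}{2}-1$ points in $\R^d$ can be the base of a
two-distance pyramid \cite[Problem~11.2]{Yi}. Our first result answers both
questions in the negative, and needs no assumption about pyramids.

\begin{theorem}\label{main1}
Let $d\geq9$. A non-spherical two-distance set in $\R^d$ has at most
$\binom{d+2}{2}-2$ points.
\end{theorem}

Our second result shows that the gap grows with the dimension.

\begin{theorem}\label{main2}
There is a constant $0<c\leq1$ such that for every $d\geq9$ a non-spherical
two-distance set in $\R^d$ has at most $\binom{d+2}{2}-cd^{1/4}$ points.
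\end{theorem}

No dimension is excluded here. The most delicate ones are those where $d$, $d+1$ or
$d+2$ is an odd square, as happens for the sets of $45$ and $277$ points above.
Combining the two theorems with the quoted results of \cite{DGS,GY} gives the
following.

\begin{corollary}
Let $d\geq9$.
\begin{enumerate}[$($a$)$]
\item We have $g(d)\leq d(d+3)/2$, and the two-distance sets of this size are
exactly the tight spherical $4$-designs.
\item If $d+3$ is not an odd square, then $g(d)\leq\binom{d+2}{2}-cd^{1/4}$.
\end{enumerate}
\end{corollary}

We regard $X$ as a system of equiangular lines in a Lorentzian space, and attach to
it a quartic form of small rank. This step is close in spirit to Balla's projection
method for Euclidean equiangular lines \cite{Bal}. The quartic form yields a flat
bilinear form in the sense of Cartan and Moore \cite{Car,Moo}. Our treatment of it
adapts arguments of Allendoerfer \cite{All} and of Chern and Kuiper \cite{CK} from
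submanifold geometry, and resembles the flat extensions of moment matrices in
\cite{CF}. We prove all the facts of this kind that we need.

The paper is organized as follows. In Section~\ref{s2} we introduce the quartic
form. In Section~\ref{s3} we use it to find many vectors having inner product
$\pm1$ with all the lines. In Sections~\ref{s4} and~\ref{s5} we deduce
Theorems~\ref{main1} and~\ref{main2}, respectively.

\section{A quartic form associated with a two-distance set}\label{s2}
In this section we fix our notation and establish some basic identities. From now
on $d\geq9$, and $X\subset\R^d$ is a non-spherical two-distance set with $n$ points.
We put $D:=d+2$ and call $t:=\binom{D}{2}-n$ the \emph{deficiency} of $X$. We assume
that $t\leq d$. Then $n>2D$, and by \eqref{blok} the set $X$ does not lie in a
hyperplane.

Scale $X$ so that its squared distances are $a-1$ and $a+1$, where $a>1$. By Jung's
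theorem we may choose the origin so that $2|p|^2\leq a+1$ for all $p\in X$. Equip
$V:=\R^d\oplus\R^2$ with the form
\[\big((p,r,s),(p',r',s')\big):=p\cdot p'+rs'+sr'\]
of signature $(D-1,1)$. For $p\in\R^d$ let $u_p:=(\sqrt2\,p,\,1,\,a/2-|p|^2)$, so that
$(u_p,u_{p'})=a-|p-p'|^2$. With $U:=\{u_p\colon p\in X\}$ and $\nu:=(0,0,1)$ we have
\[(u,u)=a,\quad (u,u')=\pm1,\quad (u,\nu)=1,\quad(\nu,\nu)=0
\qquad(u\neq u'\in U).\]
Since $X$ lies neither on a sphere nor in a hyperplane, $U$ spans $V$.

\begin{lemma}[cf.\ \cite{LRS,LS}]\label{odd}
The number $a$ is an odd integer.
\end{lemma}
\begin{proof}
The Gram matrix of $U$ is $aI+S$, where $S$ is a Seidel matrix, and it has rank $D$.
Hence $-a$ is an eigenvalue of $S$ of multiplicity $n-D>n/2$. It has no other
algebraic conjugate, so it is an integer. If $a$ were even, then
$aI+S\equiv J-I\pmod 2$ would have rank at least $n-1$.
\end{proof}

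We identify symmetric bilinear forms on $V$ with self-adjoint operators. For
$x,y\in V$ let $xy$ be the operator $z\mapsto((y,z)x+(x,z)y)/2$, so that
$\tr(q\cdot xy)=q(x,y)$ for every form $q$. Put
\[\omega:=D+2-a^2,\qquad\eta:=\frac{2a}{D+2},\qquad \hat I:=I-\eta\nu^2,\qquad
F:=\frac1{a^2-1}\sum_{u\in U}u^2,\]
and define a linear map on the space of forms by
\[\Phi(Y):=Y+\frac{\tr Y}{2}I-\frac1{a^2-1}\sum_{u\in U}Y(u,u)u^2
+\frac{\omega}{D+2}Y(\nu,\nu)\nu^2 .\]
This map is self-adjoint for the nondegenerate trace form. Therefore its image $W$
carries the nondegenerate form $\ip{\Phi(Y)}{\Phi(Y')}:=\tr(\Phi(Y)Y')$. The vectors
$\beta(x,y):=\Phi(xy)$ span $W$, and $\ip{\beta(x,y)}{q}=q(x,y)$ for $q\in W$. We have
\begin{equation}\label{flat}
\begin{split}
\ip{\beta(x,y)}{\beta(z,w)}={}&\tfrac12\big((x,y)(z,w)+(x,z)(y,w)+(x,w)(y,z)\big)\\
&-\frac1{a^2-1}\sum_{u\in U}(u,x)(u,y)(u,z)(u,w)\\
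&+\frac{\omega}{D+2}(\nu,x)(\nu,y)(\nu,z)(\nu,w).
\end{split}
\end{equation}
In particular the left-hand side is symmetric in all four arguments; that is,
$\beta$ is \emph{flat}.

\begin{lemma}\label{W}
We have $\dim W\leq D+t$, $\hat I\in W$, and $\nu^2\notin W$. For $q\in W$ the number
$k(q):=q(u,u)$ does not depend on $u\in U$. With $\rho(q):=(q(\nu,\nu)-k(q))/a$ we
have, for all $q,q'\in W$,
\begin{gather}
\tr q=ak(q)-\omega\rho(q),\qquad\ip{\hat I}{q}=-2\rho(q),\label{trq}\\
\ip{q}{q'}=\tr(qq')-k(q)k(q')-\omega\rho(q)\rho(q').\label{ipq}
\end{gather}
\end{lemma}
\begin{proof}
For $u\in U$ we compute
\[\Phi(u^2)=\frac a2I-F+\frac{\omega}{D+2}\nu^2,\qquad\Phi(\nu^2)=\nu^2-F,\qquad
\Phi(I)=\frac{D+2}2I-aF.\]
Thus $\Phi(u^2)$ does not depend on $u$, and neither does $q(u,u)=\ip{\Phi(u^2)}{q}$.
Moreover
\begin{equation}\label{Ihat}
\Phi(u^2-\nu^2)=\frac a2\hat I,\qquad\Phi(I-au^2)=\frac\omega2\hat I .
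\end{equation}
So $\ker\Phi$ contains $Y_0:=a(I-au^2)-\omega(u^2-\nu^2)$ and all the differences
$u^2-u'^2$. The forms $u^2$ have Gram matrix $(a^2-1)I+J$ under the trace form, so the
differences span a space of dimension $n-1$. They are all trace-orthogonal to $\nu^2$,
whereas $\tr(Y_0\nu^2)=-(D+2)$. Hence $\nu^2\notin W$ and
$\dim W\leq\binom{D+1}2-n=D+t$.

The identities \eqref{trq} follow from $\tr(Y_0q)=0$ and \eqref{Ihat}. Writing
$k=k(q)$ and $\rho=\rho(q)$, we then find that $\Phi(q-ku^2)=q-\omega\rho\hat I/2$.
Consequently $q=\Phi\big(q-ku^2+\omega\rho(u^2-\nu^2)/a\big)$, which gives \eqref{ipq}.
\end{proof}

Since $U$ spans $V$, the sum $\sum_u(u,x)^2$ attains a positive minimum $R$ on the
hyperplane $(x,\nu)=1$. Let $\mu$ be the vector where it is attained.

\begin{lemma}\label{sign}
We have $R\leq(a^2-1)/2$. The map $x\mapsto\beta(\nu,x)$ embeds $V$ in $W$ as a
nondegenerate subspace with exactly $D-1$ negative squares. Its orthogonal complement
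$L$ is positive definite, and $0\leq\dim L\leq t$.
\end{lemma}
\begin{proof}
By minimality $\sum_u(u,\mu)u=R\nu$, and so $\sum_u(u,\mu)=R(\nu,\nu)=0$. The operator
$T:=\sum_u(u,\mu)u^2$ therefore satisfies $T\nu=R\nu$ and
\[\tr T^2=\sum_{u,u'}(u,\mu)(u',\mu)(u,u')^2=(a^2-1)R.\]
It acts as the scalar $R$ on $\R\nu$ and on $V/\nu^\perp$, and as a self-adjoint
operator on the Euclidean space $\nu^\perp/\R\nu$. Hence $\tr T^2\geq2R^2$, proving the
first claim.

By \eqref{flat} we have $\ip{\beta(\nu,x)}{\beta(\nu,y)}=(\nu,x)(\nu,y)-F(x,y)$. This
form is negative definite on $\nu^\perp$, makes $\mu$ orthogonal to $\nu^\perp$, and
takes the value $1-R/(a^2-1)>0$ at $\mu$. This proves the second claim, and the bounds
on $\dim L$ follow from Lemma~\ref{W}.

Let $q\in L$, which means that $q\nu=0$, and let $\bar q$ be the operator induced on
the $d$-dimensional space $\nu^\perp/\R\nu$. Then $\tr q=\tr\bar q$,
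$\tr q^2=\tr\bar q^2$, and $\rho(q)=-k(q)/a$. By \eqref{trq} we have
$\tr q=k(q)(D+2)/a$, and \eqref{ipq} gives
\[\ip qq=\tr\bar q^2-\frac{(\tr\bar q)^2}{D+2}\geq\Big(1-\frac d{D+2}\Big)\tr\bar q^2.\]
If $\bar q=0$, then $k(q)=0$ and $q=\nu x$ for some $x\in V$. In this case
$(x,u)=k(q)=0$ for all $u\in U$, so $q=0$.
\end{proof}

We call $\varphi\in V$ a \emph{sign vector} if $\varphi^2\in W$ and $(\varphi,u)=\pm1$
for all $u\in U$. Given sign vectors $\varphi_i$, we write
\[h_i:=(\varphi_i,\nu),\qquad\rho_i:=\rho(\varphi_i^2),\qquad
b_i:=(\varphi_i,\varphi_i),\qquad\sigma_i:=\ip{\varphi_i^2}{\varphi_i^2}.\]
Lemma~\ref{W} shows that
\begin{equation}\label{sv1}
h_i^2=1+a\rho_i,\qquad b_i=a-\omega\rho_i,\qquad\sigma_i=b_i^2-1-\omega\rho_i^2,
\end{equation}
and that, if $\varphi_i^2$ and $\varphi_j^2$ are orthogonal in $W$, then
\begin{equation}\label{sv2}
(\varphi_i,\varphi_j)^2=1+\omega\rho_i\rho_j .
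\end{equation}

\section{Existence of sign vectors}\label{s3}
In this section we show that almost all of $W$ is spanned by orthogonal squares of
sign vectors when $t$ is small. We identify $x\in V$ with $\beta(\nu,x)\in W$, so that
$W=V\oplus L$ and $\ip xq=q(\nu,x)$. Throughout the section, adjoints and
orthogonality refer to $\ip{\cdot}{\cdot}$.

We use two facts from linear algebra.
\begin{enumerate}[(F1)]
\item If $T$ has the largest rank in a real linear space of linear maps, then every
$T'$ in this space maps $\ker T$ into $\im T$. Indeed, otherwise $T+\eps T'$ has larger
rank for small $\eps\neq0$.
\item If $E$ and $Z$ are linear maps from a Euclidean space to $V$, with $E$ injective
and $EZ^*+ZE^*=0$, then $Z=EM$ with $M^*=-M$. Indeed, $Z^*$ vanishes on $\ker E^*$, so
$Z=EM$, and then $E(M+M^*)E^*=0$.
\end{enumerate}

Write $\beta(x,y)=A_xy+K_x^*y$, where $A_x\colon V\to V$ and $K_x\colon L\to V$. Then
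$A_\nu=I$ and $K_\nu=0$. By flatness $A_x$ is self-adjoint, and
\begin{equation}\label{gauss}
A_xA_y+K_xK_y^*=A_yA_x+K_yK_x^* .
\end{equation}
Suppose that we are given an orthogonal decomposition $L=L_0\oplus L_1$, and
self-adjoint operators $C_y$ on $L_1$ depending linearly on $y\in V$. Let $E_y$ be the
restriction of $K_y$ to $L_1$, and put
\[W_1:=V\oplus L_1,\qquad V_1:=\{x\in V\colon K_xL_0=0\},\qquad
T_y:=\begin{bmatrix}A_y&E_y\\E_y^*&C_y\end{bmatrix}.\]
The operator $T_y$ is self-adjoint on $W_1$, and for $x\in V$ the vector $T_yx=T_xy$ is
the projection of $\beta(x,y)$ to $W_1$.

\begin{lemma}\label{simple}
Assume that $T_\nu=I$. Let $H\subseteq W_1$ be a subspace, invariant under all the
$T_y$, on which these operators commute. Then $H$ has an orthogonal basis of common
eigenvectors, each of which is the square of a sign vector.
\end{lemma}
\begin{proof}
Extend scalars to $\mathbb C$. For $q\in W_1$ we have $q(x,y)=\ip x{T_yq}$. Let
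$q\in H$ be a common eigenvector, say $T_yq=\chi(y)q$. Then $q(x,y)=\chi(y)q(\nu,x)$,
and so $q(x,y)=q(\nu,\nu)\chi(x)\chi(y)$. Thus $\chi$ determines $q$ up to a scalar,
and $\chi^2$ is constant on $U$. This constant is nonzero because $U$ spans $V$. Hence
$q$ is a multiple of the square of a (real) sign vector.

Suppose that the generalized eigenspace of $\chi$ in $H$ has dimension at least $2$.
Then it contains $q'\notin\mathbb Cq$ with $T_yq'=\chi(y)q'+\psi(y)q$ for some linear
form $\psi$. The same computation gives
\[q'(x,x)=q'(\nu,\nu)\chi(x)^2+2q(\nu,\nu)\chi(x)\psi(x).\]
So $\chi\psi$ is constant on $U$, and therefore $\psi$ is a multiple of $\chi$. As
$\psi(\nu)=0$ and $\chi(\nu)=1$, we get $\psi=0$. Now $q'$ is an eigenvector for
$\chi$, a contradiction. Finally, eigenvectors for distinct $\chi$ are orthogonal by
self-adjointness.
\end{proof}

It remains to make the operators commute. For $x\in V_1$ and $y\in V$, equation
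\eqref{gauss} shows that
\[[T_x,T_y]=\begin{bmatrix}0&\xi(x,y)\\-\xi(x,y)^*&\theta(x,y)\end{bmatrix},\qquad
\xi(x,y)=A_xE_y-A_yE_x+E_xC_y-E_yC_x,\]
for some skew-adjoint $\theta(x,y)$. We extend $\xi$ and $\theta$ by antisymmetry. If
two of $x,y,z$ lie in $V_1$, then the upper left block of the Jacobi identity reads
\begin{equation}\label{jacobi}
\sum_{\mathrm{cyc}}\big(E_z\xi(x,y)^*+\xi(x,y)E_z^*\big)=0 .
\end{equation}
We call $x_1,\dots,x_j\in V_1$ \emph{free} if the map
$[E_{x_1}\ \cdots\ E_{x_j}]\colon L_1^j\to V$ is injective, and we abbreviate
$E_i:=E_{x_i}$.

\begin{lemma}\label{extend}
If $V_1$ contains four free vectors, then the $C_y$ can be chosen so that $T_\nu=I$ and
$[T_x,T_y]=0$ for all $x\in V_1$ and $y\in V$.
\end{lemma}
\begin{proof}
If $L_1=0$ this is \eqref{gauss}, so let $L_1\neq0$. Then $x_1,\dots,x_4$ are linearly
independent. Start with $C_y=0$.

\emph{Step 1.} Let $\{i,j,k,l\}=\{1,2,3,4\}$. By (F2), applied to \eqref{jacobi} for
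$(x_i,x_j,x_k)$ and for $(x_i,x_j,x_l)$, the image of $\xi(x_i,x_j)$ lies in
$\im E_i\oplus\im E_j$. So we can write $\xi(x_i,x_j)=E_iS_{ij}-E_jS_{ji}$, and the
skew-adjointness in (F2) gives $S_{ij}=S_{kj}^*$. Hence
$S_{ij}=S_{kj}^*=S_{lj}=S_{ij}^*$; that is, $S_j:=S_{ij}$ is self-adjoint and
independent of $i$. Subtracting $S_j$ from $C_{x_j}$ for each $j$, we achieve
$\xi(x_i,x_j)=0$ for all $i,j$.

\emph{Step 2.} Apply (F2) to \eqref{jacobi} for the triples $(x_i,x_j,y)$. In the same
way we obtain $\xi(x_j,y)=E_jS(y)$, where $S(y)$ is self-adjoint, independent of $j$,
linear in $y$, and zero at each $x_i$. Subtracting $S(y)$ from $C_y$, we achieve
$\xi(x_j,y)=0$ for all $j$ and $y$.

\emph{Step 3.} Let $x\in V_1$ and $y\in V$. The triples $(x_i,x,y)$ now show that
$\im\xi(x,y)\subseteq\im E_1\cap\im E_2=0$. In particular $\xi(\nu,x_1)=0$, which says
that $C_\nu=I$. The upper right block of the Jacobi identity becomes
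$\sum_{\mathrm{cyc}}E_z\theta(x,y)=0$. By freeness this gives, in turn,
$\theta(x_i,x_j)=0$, $\theta(x_i,y)=0$, and $\theta(x,y)=0$.
\end{proof}

\begin{proposition}\label{full}
If $t\leq1$, then $W$ has an orthogonal basis consisting of squares of sign vectors.
\end{proposition}
\begin{proof}
If $L=0$, apply \eqref{gauss} and Lemma~\ref{simple}. Otherwise $L$ is spanned by a unit
vector $q$, and $K\colon x\mapsto K_xq$ is a self-adjoint operator on $V$ with the same
rank as $q$. If this rank is $1$, then $q$ is a multiple of the square of a sign vector,
and the $A_x$ commute by \eqref{gauss}. So we may apply Lemma~\ref{simple} with $L_1=0$
and $H=V$.

Let the rank be at least $2$, and take $L_1=L$, so that $V_1=V$. We regard $E_x=Kx$ and
$\xi(x,y)$ as vectors of $V$. Choose free vectors $x_1,x_2$. We claim that
$\xi(x_1,x_2)$ lies in the span of $E_1$ and $E_2$. If the rank is at least $3$, this
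follows from (F2) for a free triple $(x_1,x_2,x_3)$, because a skew matrix has zero
diagonal. If the rank is $2$, let $z\in\ker K$. Then (F2) for $(x_1,x_2,z)$ gives
$\xi(x_i,z)=sE_i$ for $i=1,2$ and a scalar $s$. Since $T_xy=T_yx$, we have
$\sum_{\mathrm{cyc}}[T_x,T_y]z=0$, and the $L$-component of this identity yields
\[0=\ip{\xi(x_1,x_2)}z+s\ip{E_2}{x_1}-s\ip{E_1}{x_2}=\ip{\xi(x_1,x_2)}z .\]
Hence $\xi(x_1,x_2)\in(\ker K)^\perp=\im K$, as claimed.

We can therefore choose the scalars $C_{x_1},C_{x_2}$ so that $\xi(x_1,x_2)=0$. Skew
$1\times1$ matrices vanish, so $\theta=0$, and Steps 2 and 3 above go through with
$x_1,x_2$ alone. Now apply Lemma~\ref{simple} with $H=W$.
\end{proof}

\begin{proposition}\label{most}
There exist $m\geq D-30(t+1)^4$ sign vectors $\varphi_1,\dots,\varphi_m$ with pairwise
orthogonal squares and all $\sigma_i<0$, and a subspace $Z\subseteq V$ of dimension at
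least $m-t$, such that
\begin{equation}\label{expand}
\beta(x,y)=\sum_{i=1}^m\frac{(\varphi_i,x)(\varphi_i,y)}{\sigma_i}\,\varphi_i^2
\qquad(x\in Z,\ y\in V).
\end{equation}
\end{proposition}
\begin{proof}
Start with $L_0=0$, and try to choose four free vectors one at a time. Suppose that
$x_1,\dots,x_j$ are free, where $0\leq j\leq3$, but cannot be extended. Put
$B:=\sum_{i\leq j}\im E_i$, and take $x\in V_1$ for which $E_x\colon L_1\to V/B$ has the
largest rank. Its kernel contains some $q\neq0$. By (F1) we have $E_{x'}q\in B+\im E_x$
for all $x'\in V_1$, and this space has dimension less than $4t$. Move $q$ from $L_1$ to
$L_0$ and start again; the dimension of $V_1$ drops by less than $4t$. After at most $t$
restarts Lemma~\ref{extend} applies, and $\dim V_1\geq D-4t^2$.

Let $M_0$ be the sum of the images of all the commutators $[T_y,T_z]$. These operators
are skew-adjoint, annihilate $\nu$, and commute with $T_x$ for $x\in V_1$. So they
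annihilate $x=T_x\nu$. It follows that $M_0$ is orthogonal to $V_1$, that
$\dim M_0\leq4t^2+t\leq5t^2$, and that $T_xM_0\subseteq M_0$ for $x\in V_1$. Hence
$V_2:=\{x\in V_1\colon T_xM_0=0\}$ has dimension at least $D-29t^4$. The space
$H_0:=\sum_{x\in V_2}\im T_x$ contains $V_2$, is invariant under all the $T_y$, and is
annihilated by their commutators. Apply Lemma~\ref{simple} to $H_0$. By
Lemma~\ref{sign}, at most $t+1$ of the resulting squares have $\sigma_i\geq0$. Let
$\varphi_1^2,\dots,\varphi_m^2$ be the others, and let $H$ be their span.

For $x\in V\cap H$ and $y\in V$ write $\beta(x,y)=T_yx+Q_yx$, where $T_yx\in H$ and
$Q_yx\in L_0$. Since $\beta$ is flat and the $T_y$ commute on $H$, we have
$\ip{Q_zx}{Q_yx'}=\ip{Q_yx}{Q_zx'}$ for all $x,x'\in V\cap H$. Choose $y$ for which
$Q_y\colon V\cap H\to L_0$ has the largest rank, and let $Z$ be its kernel. Then
$\dim Z\geq m-\dim L_1-\dim L_0\geq m-t$. For $x\in Z$ the vector $Q_zx$ is orthogonal
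to $\im Q_y$, and lies in $\im Q_y$ by (F1). As $L_0$ is definite, $Q_zx=0$. Thus
$\beta(x,z)\in H$ for all $z\in V$, and expanding it in the orthogonal basis gives
\eqref{expand}.
\end{proof}

\section{Sets of deficiency at most one}\label{s4}
In this section we prove Theorem~\ref{main1}. We need the following observation.

\begin{lemma}\label{three}
Any three pairwise non-proportional vectors, each having inner product $\pm1$ with
every $u\in U$, are linearly independent.
\end{lemma}
\begin{proof}
Suppose that $z=rx+sy$. The product $(x,u)(y,u)$ takes both signs on $U$, so
$|r+s|=|r-s|=1$. Hence $rs=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $t\leq1$. We may assume that no point can be added to $X$ without creating
a third distance. Let $\varphi_1^2,\dots,\varphi_m^2$ be the basis given by
Proposition~\ref{full}, so that $m\in\{D,D+1\}$. If $\rho_i=0$, then $b_i=a$ and
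$h_i=\pm1$ by \eqref{sv1}. In that case $\pm\varphi_i=u_p$ for a point $p$ which can be
added to $X$. So $\eps_i:=-2\rho_i/\sigma_i$ is nonzero, and
$\hat I=\sum_i\eps_i\varphi_i^2$ by \eqref{trq}. With $\varphi_0:=\nu$ and
$\eps_0:=\eta$ this becomes
\begin{equation}\label{frame}
\sum_{i=0}^m\eps_i\varphi_i^2=I .
\end{equation}
The vectors $\varphi_0,\dots,\varphi_m$ are pairwise non-proportional, since
$\nu^2\notin W$.

Let $\Gamma$ be their Gram matrix, let $\mathcal E:=\diag(\eps_0,\dots,\eps_m)$, and put
$P:=\Gamma-\mathcal E^{-1}$. By \eqref{frame} the matrix
$-\mathcal EP=I-\mathcal E\Gamma$ is idempotent of rank $r:=m+1-D\in\{1,2\}$, and
$\sum_i\eps_iP_{ij}\varphi_i=0$ for every $j$. We have $P_{00}=-1/\eta$ and $P_{0i}=h_i$
for $i\geq1$. Taking the Schur complement of $P_{00}$, we can write
\[P_{ij}=-\eta h_ih_j+sp_ip_j\qquad(i,j\geq1),\]
where $s=\pm1$, and where all the $p_i$ vanish if and only if $r=1$. From here on,
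indices run from $1$ to $m$. The relations above give
\begin{equation}\label{dep}
\sum_i\eps_ih_i\varphi_i=\nu,\qquad\sum_i\eps_ip_i\varphi_i=0 .
\end{equation}

Put $\zeta_i:=(p_i^2,\,p_ih_i,\,h_i^2,\,1)\in\R^4$. Since $\rho_i=(h_i^2-1)/a$, equation
\eqref{sv2} says that the $\zeta_i$ are pairwise orthogonal for the quadratic form
\[z_1^2-2s\eta z_2^2+\eta^2z_3^2-z_4^2-\frac{\omega}{a^2}(z_3-z_4)^2 .\]
Its part in $z_3,z_4$ has determinant $\big(\omega-4a^2/(D+2)\big)/a^2$, which vanishes
precisely when
\begin{equation}\label{lis}
a^2=\frac{(d+4)^2}{d+8}=d+\frac{16}{d+8}.
\end{equation}
This is impossible for $d\geq9$ by Lemma~\ref{odd}. So the form is nondegenerate.

Taking inner products with $\nu$ in \eqref{dep} gives
$\sum\eps_ih_i^2=\sum\eps_ip_ih_i=0$. From $\tr(\mathcal EP)=-r$ we then get
$\sum\eps_ip_i^2=s(1-r)$, and evaluating \eqref{frame} at $(u,u)$ gives
$\sum\eps_i=a-\eta=aD/(D+2)$. Therefore the form takes the value
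$(r-1)^2-D^2/(D+2)\neq0$ at $\sum\eps_i\zeta_i$. It follows that some $\zeta_i$ is not
isotropic.

If $r=1$, then all the $\zeta_i$ lie in a nondegenerate plane. The orthogonal complement
in this plane of a non-isotropic $\zeta_i$ contains no nonzero isotropic vector, so
$m\leq2$, which is absurd.

Let $r=2$. Suppose that $e\geq1$ of the $\zeta_i$ are non-isotropic. Since $m>4$, the
others span a nonzero totally isotropic subspace of a nondegenerate space of dimension
$4-e$. This subspace must be a line, and $e\leq2$. The last coordinate of every
$\zeta_i$ is $1$, so there are numbers $p,h$ such that $(p_i,h_i)=\pm(p,h)$ for all but
at most two indices $i$. If $p=0$, then the second equation in \eqref{dep} is a
nontrivial relation among at most two of the $\varphi_i$. If $p\neq0$, then
\[p\nu=\sum_i\eps_i(ph_i-hp_i)\varphi_i\]
is a nontrivial relation among $\nu$ and at most two of the $\varphi_i$. Both cases
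contradict Lemma~\ref{three}.
\end{proof}

\begin{rem}
Equation \eqref{lis} accounts for both cases of equality in Table~\ref{tab}. Three
equally spaced points on a line have $d=1$ and $a=5/3$, while Lison\v ek's set has $d=8$
and $a=3$.
\end{rem}

\section{Sets of small deficiency}\label{s5}
In this section we prove Theorem~\ref{main2}. Suppose that it is false. Since $t\geq2$
by Theorem~\ref{main1}, there is then a sequence of non-spherical two-distance sets with
$d\to\infty$ and $t=o(d^{1/4})$. All asymptotic notation refers to this sequence, and we
assume that $d$ is large. Put $\tau:=t+1$.

Take $\varphi_1,\dots,\varphi_m$ and $Z$ from Proposition~\ref{most}, so that
$m=(1-o(1))d$. Since $\sigma_i<0$, we have $\rho_i\neq0$ by \eqref{sv1}. Put
$\delta_i:=-\sigma_i/(2\rho_i)$. Pairing \eqref{expand} with $\hat I$ gives
\begin{equation}\label{recon}
x=\sum_{i=1}^m\frac{(\varphi_i,x)}{\delta_i}\,\varphi_i\qquad(x\in Z,\ (x,\nu)=0).
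\end{equation}
Let $\Gamma$ be the Gram matrix of $\varphi_1,\dots,\varphi_m$, and put
$P:=\Gamma-\diag(\delta_i)$. By \eqref{recon} the vectors $((\varphi_i,x)/\delta_i)_i$
form a subspace of $\ker P$ of dimension at least $m-\tau$. Hence $P$ has rank at most
$\tau$. Note that $\Gamma$ has at most one negative eigenvalue, like every Gram matrix
in $V$.

\begin{lemma}\label{generic}
We have $\omega\geq2$. There are a set $\mathcal I$ of $(1-o(1))d$ indices and numbers
$\gamma>\rho>0$ satisfying
\begin{equation}\label{quad}
\gamma=a-(\omega-2)\rho,\qquad\gamma^2=1+\omega\rho^2,
\end{equation}
such that $\rho_i=\rho$, $\delta_i=\delta:=2(\gamma-\rho)$ and $b_i=\delta-\gamma$ for
all $i\in\mathcal I$.
\end{lemma}
\begin{proof}
By \eqref{sv2} the matrix with entries $P_{ij}^2-1-\omega\rho_i\rho_j$ is diagonal, and
its rank is at most $\tau^2+2$. Also $\Gamma=\diag(\delta_i)+P$ shows that at most
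$\tau+1$ of the $\delta_i$ are negative. So the set $\mathcal I$ of indices with
$P_{ii}^2=1+\omega\rho_i^2$ and $\delta_i>0$ has size $(1-o(1))d$.

Let $i\in\mathcal I$. Then $\rho_i>0$. With $\gamma_i:=-P_{ii}=\delta_i-b_i$, equation
\eqref{sv1} gives
\[-2\rho_i\delta_i=\sigma_i=b_i^2-\gamma_i^2=\delta_i(b_i-\gamma_i).\]
Hence $\gamma_i=b_i+2\rho_i=a-(\omega-2)\rho_i$ and $\delta_i=2(\gamma_i-\rho_i)$, so
that $\gamma_i>\rho_i$. If $\omega\leq1$, then $\gamma_i>1+\rho_i$, contradicting
$\gamma_i^2=1+\omega\rho_i^2$. For $\omega\geq2$ the equation
$a-(\omega-2)\rho=\sqrt{1+\omega\rho^2}$ has at most one positive solution, by
monotonicity.
\end{proof}

\begin{lemma}\label{four}
We have $\omega\leq4$.
\end{lemma}
\begin{proof}
Consider the vectors $x\in Z\cap(\R^d\oplus0)$ with $(x,\mu)=0$ and $(x,\varphi_i)=0$
for all $i\notin\mathcal I$. They form a Euclidean space of dimension $e=(1-o(1))d$; let
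$x_1,\dots,x_e$ be an orthonormal basis. By \eqref{recon} the $e$ vectors
$((\varphi_i,x_k)/\sqrt\delta)_{i\in\mathcal I}$ are orthonormal. So the numbers
$\vartheta_i:=\sum_k(\varphi_i,x_k)^2/\delta$, for $i\in\mathcal I$, lie in $[0,1]$ and
have sum $e$. By our choice of origin, $w(u):=\sum_k(u,x_k)^2\leq a+1$ for $u\in U$.
Define the quadratic forms
\[M(z):=\frac1{a^2-1}\sum_{u\in U}w(u)(u,z)^2,\qquad
N(z):=\sum_{i\in\mathcal I}\vartheta_i(\varphi_i,z)^2 .\]
Let $z$ lie in the plane spanned by $\nu$ and $\mu$. We evaluate
$\sum_k\ip{\beta(x_k,z)}{\beta(x_k,z)}$ once by \eqref{flat} and once by \eqref{expand},
using $\sigma_i=-2\rho\delta$. This gives
\begin{equation}\label{MN}
M(z)=\frac e2(z,z)+\frac{N(z)}{2\rho}.
\end{equation}

The Gram matrix of the vectors $\sqrt{\vartheta_i}\,\varphi_i$, $i\in\mathcal I$, has
trace $e(\delta-\gamma)$, and differs from $\delta\diag(\vartheta_i)$ by a matrix of rank
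at most $\tau$. By Weyl's inequalities its nonnegative eigenvalues sum to at least
$\delta(e-\tau)$. So its only negative eigenvalue is at most
$\tau\delta-e\gamma\leq-(e-2\tau)\gamma$. A corresponding unit eigenvector $(c_i)$ gives
a vector $v=\sum c_i\sqrt{\vartheta_i}\,\varphi_i$ with $(v,v)\leq-(e-2\tau)\gamma$. If
$(z,z)<0$, then $N(z)\geq(v,z)^2\geq(v,v)(z,z)$, by the Cauchy--Schwarz inequality and
its Lorentzian reverse. Thus, for every $z$,
\[N(z)\geq0\qquad\text{and}\qquad N(z)\geq-(e-2\tau)\gamma\,(z,z).\]
By \eqref{MN}, the form $M(z)+\lambda(z,z)$ is therefore positive semidefinite on our
plane for both
\[\lambda=\lambda_1:=-\frac e2\qquad\text{and}\qquad
\lambda=\lambda_2:=\frac{(e-2\tau)\gamma/\rho-e}2 .\]
Here $\lambda_2>0$, because $\gamma/\rho>\sqrt\omega\geq\sqrt2$. Since $(\nu,\nu)=0$ and
$(\nu,\mu)=1$, for both values we obtain
\[M(\nu)\big(M(\mu)+\lambda(\mu,\mu)\big)\geq\big(M(\nu,\mu)+\lambda\big)^2,\]
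where $M(\cdot,\cdot)$ is the bilinear form of $M$. Average these two inequalities with
weights for which $\lambda$ has mean zero. The result is
$M(\nu)M(\mu)\geq-\lambda_1\lambda_2$.

On the other hand $M(\nu)\leq n/(a-1)$, and $M(\mu)\leq(a+1)/2$ by Lemma~\ref{sign}.
Consequently
\[\frac{n(a+1)}{2(a-1)}\geq\frac e4\big((e-2\tau)\sqrt\omega-e\big).\]
As $n=(1/2+o(1))d^2$, this means that $\sqrt\omega\leq(1+o(1))\,2a/(a-1)$. Since
$a\geq3$, the integer $\omega$ is bounded. Hence $a^2=d+4-\omega\to\infty$, and the same
inequality now gives $\omega\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemmas~\ref{generic} and~\ref{four} we have $\omega\in\{2,3,4\}$, and $a\to\infty$.
Fix $i\in\mathcal I$ and put $h:=h_i$. The set $U$ spans $V$ and has an integral Gram
matrix, and both $\varphi_i$ and $\nu$ have integral inner products with $U$. So they lie
in the rational span of $U$, and $h$ is rational. Put $f:=a\rho=h^2-1$. Eliminating
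$\gamma$ from \eqref{quad} gives
\[(\omega-1)(\omega-4)f^2-2(\omega-2)a^2f+a^4-a^2=0 .\]
If $\omega=4$, then $(2h)^2=a^2+3$, which forces $a=1$.

If $\omega\in\{2,3\}$, then division by $-2$ gives a monic equation for $f$ with integer
coefficients. So $f$ is an integer, and so is $h$. The equation can be rewritten as
\begin{align*}
(2a^2-1)^2&=8h^4-16h^2+9&&\text{if }\omega=2,\\
(2a^2-2h^2+1)^2&=12h^4-20h^2+9&&\text{if }\omega=3.
\end{align*}
Both quartics have four distinct roots. By Siegel's theorem \cite{Sie}, an integer
polynomial of degree at least three with distinct roots takes square values at only
finitely many integers. This leaves finitely many possibilities for $h$, and hence for
$a$, contradicting $a\to\infty$.
\end{proof}

We close by noting that our results do not determine $g(d)$: the simplex construction
has deficiency $d+1$, and we have no reason to believe that the exponent $1/4$ is best
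possible. It would be interesting to know whether every non-spherical two-distance set
in large dimension has deficiency at least linear in $d$.

\end{document}
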